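# Cohomological Mackey 2-motives from orbit sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer and Dell'Ambrogio proved that imposing the cohomological relations on Mackey 2-motives yields the bicategory of right-free permutation bimodules. We give a shorter proof. The two adjunctions between induction and restriction reduce the theorem to 2-cells between two restrictions. There it becomes the fact that the invariants of a permutation module have a basis of orbit sums. The proof needs no biset model of Mackey 2-motives, no linearization pseudofunctor built by hand, and no double-coset computation.

## 1. The theorem and what is new

Fix a commutative ring $k$. Let $\mathsf{gpd}$ be the 2-category of finite groupoids, and regard groups as one-object groupoids. Let $\mathsf{ADD}$ be the 2-category of $k$-linear additive categories. A superscript "ic" restricts to idempotent-complete categories.

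A *Mackey 2-functor* [BD20] is a 2-functor $\mathcal M\colon\mathsf{gpd}^{\rm op}\to\mathsf{ADD}$ with two properties. It turns finite disjoint unions into products. For faithful $i$, the functor $i^*=\mathcal M(i)$ has isomorphic left and right adjoints, which satisfy base change for iso-comma squares.

As in [BD24], we equip $\mathcal M$ with the preferred ("rectified") adjunctions $i_!\dashv i^*\dashv i_!$ of [BD20, Ch. 3]. It is *cohomological* if, for every subgroup inclusion $i\colon Q\hookrightarrow P$, the composite of unit and counit
$$\mathrm{Id}\Rightarrow i_!i^*\Rightarrow\mathrm{Id}$$
is multiplication by $[P:Q]$. Mackey 2-functors, induction-preserving pseudonatural transformations and modifications form a 2-category $\mathsf{Mack}$. The cohomological ones form a full sub-2-category $\mathsf{CohMack}$.

Let $\mathsf{Perm}$ be the bicategory of *right-free permutation bimodules*. Its objects are finite groupoids. A 1-cell $H\to G$ is a bimodule isomorphic to $k[U]$, where $U\colon H^{\rm op}\times G\to\mathsf{set}$ is a finite biset on which the automorphism groups of $H$ act freely. The 2-cells are all bimodule maps, and composition is the tensor product. The canonical pseudofunctor
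$$\mathrm{mot}^{\rm coh}\colon\mathsf{gpd}^{\rm op}\to\mathsf{Perm}$$
is the identity on objects. It sends $u\colon P\to H$ to the bimodule $k[H(-,u-)]$, which represents restriction along $u$.

Let $\mathrm{mot}\colon\mathsf{gpd}^{\rm op}\to\mathcal S$ be the embedding into the $k$-linear bicategory of Mackey 2-motives, taken before block-completion $(-)^\flat$. We recall it in §2. Let $\mathcal I$ be the ideal of 2-cells of $\mathcal S$ generated by the *cohomological relations*
$$\big(\mathrm{Id}_P\Rightarrow i_!i^*\Rightarrow\mathrm{Id}_P\big)-[P:Q]\,\mathrm{id},\qquad i\colon Q\hookrightarrow P.$$
An ideal is closed under linear combinations and under vertical and horizontal composition with arbitrary 2-cells.

**Theorem** (Balmer–Dell'Ambrogio [BD24, Theorems 1.5, 6.13 and 6.20]).

**(a)** *The pseudofunctor $\mathrm{mot}^{\rm coh}$ extends along $\mathrm{mot}$ to a $k$-linear pseudofunctor $\mathcal S\to\mathsf{Perm}$ that is the identity on objects. Every such extension is essentially surjective on 1-cells, is full on 2-cells, and has kernel $\mathcal I$. Thus $\mathcal S/\mathcal I\simeq\mathsf{Perm}$.*

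**(b)** *Precomposition with $\mathrm{mot}^{\rm coh}$ gives biequivalences*
$$\mathsf{PsFun}_k(\mathsf{Perm},\mathsf{ADD})\simeq\mathsf{CohMack},\qquad \mathsf{PsFun}_k(\mathsf{Perm}^\flat,\mathsf{ADD}^{\rm ic})\simeq\mathsf{CohMack}^{\rm ic}.$$
*In particular, every idempotent-complete cohomological Mackey 2-functor factors, essentially uniquely, through $\mathsf{Perm}^\flat$.*

Here $\mathsf{PsFun}_k$ denotes $k$-linear pseudofunctors, pseudonatural transformations and modifications.

### The known proof

The theorem categorifies Yoshida's theorem on cohomological Mackey functors [Yos83]. The only earlier proof I know is that of [BD24, §§4 and 6]. It starts from the general theory of [BD20] and takes four steps.

1. It replaces spans of groupoids by bisets. This uses the realization pseudofunctor of [DH21], and a proof that the Grothendieck construction inverts it on right-free bisets.
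2. It constructs a "sum over fibres" pseudofunctor on spans of bisets, checking compatibility with vertical and horizontal composition.
3. It derives index relations for subgroups of a product $G\times H$.
4. It compares 2-cells between arbitrary transitive bisets, using double cosets in $G\times H$ and tracing a basis through duality and Mackey isomorphisms.

### What is new

The contribution of this note is the proof, which rests on two observations.

First, no comparison pseudofunctor has to be built. It is the realization of the ordinary Mackey 2-functor of $k$-linear representations. This removes steps 1 and 2.

Second, induction is adjoint to restriction on both sides, so it can be removed from both the source and the target of a 2-cell. It therefore suffices to treat 2-cells $a^*\Rightarrow b^*$ for group homomorphisms $a,b\colon P\to H$. This replaces step 4 by a computation of orbit sums in $kH$.

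Of step 3 there remains the idea of enlarging a subgroup to a full stabilizer at the cost of an index. It comes from Yoshida's theorem and [BD24], and is proved below in the form we need. Our generators are twisted versions of those of the crossed Burnside ring in [BD20, §7.4]. Traces also play a central role in the Mackeyfication of Balmer and Mutlu [BM26].

No result from [BD24] or [DH21] is used.

## 2. Background on Mackey 2-motives

This section recalls the definition of $\mathcal S$ and the general facts about it that we use. All are from [BD20, Chs. 5–7 and §A.7], and all are also inputs to the original proof. None involves cohomological relations or permutation bimodules.

**Spans.** The bicategory $\mathsf{Span}$ has finite groupoids as objects. A 1-cell $(u,i)\colon H\to G$ is a diagram $H\xleftarrow{u}P\xrightarrow{i}G$ with $i$ faithful. We call $P$ its apex.

A 2-cell $(u,i)\Rightarrow(v,j)$ is a class $[f,\alpha,\beta]$, where $f$ is a functor between the apexes and $\alpha\colon u\Rightarrow vf$, $\beta\colon i\Rightarrow jf$ are natural isomorphisms. (Our $\beta$ is inverse to that of [BD20].) Identification and composition are given by
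$$[f,\alpha,\beta]=[f',\,v\varphi\circ\alpha,\,j\varphi\circ\beta]\quad\text{for every }\varphi\colon f\Rightarrow f',\tag{1}$$
$$[f',\alpha',\beta']\circ[f,\alpha,\beta]=[f'f,\,\alpha'f\circ\alpha,\,\beta'f\circ\beta].\tag{2}$$
Such a 2-cell is invertible when $f$ is an equivalence.

The apex of a composite $(v,j)\circ(u,i)$ is the iso-comma groupoid $(i/v)$ of triples $(x,y,\gamma\colon ix\to vy)$. Put
$$u^*=(u,\mathrm{id}),\qquad \alpha^*=[\mathrm{id},\alpha,1],\qquad i_!=(\mathrm{id},i).$$
The first two formulas define $\mathrm{mot}$. An iso-comma groupoid formed with an identity functor is equivalent to its other factor. Hence
$$j_!\circ(u,i)\circ v^*\cong(vu,ji),\tag{3}$$
and this whiskering takes $[f,\alpha,\beta]$ to $[f,v\alpha,j\beta]$. In particular, $(u,i)\cong i_!u^*$. We write
$$\varepsilon_i=[i,1,1]\colon\ i_!i^*\cong(i,i)\Rightarrow\mathrm{Id}.$$

Every finite groupoid is equivalent to a disjoint union of groups. Applying this to an apex gives the following decomposition.

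**(D)** If $H$ and $G$ are groups, every span $H\to G$ is isomorphic to a finite disjoint union of spans $(u,i)$, where $i\colon P\hookrightarrow G$ is a subgroup inclusion and $u\colon P\to H$ is a homomorphism.

**Motives.** The bicategory $\mathcal S$ has the same objects and 1-cells as $\mathsf{Span}$. Isomorphism classes of diagrams
$$X\overset{f}{\Longleftarrow}Z\overset{g}{\Longrightarrow}Y$$
of 2-cells of $\mathsf{Span}$ form a monoid under disjoint union in $Z$. The module $\mathrm{Hom}_{\mathcal S}(X,Y)$ is its group completion, tensored with $k$. Vertical composition is by pullback, and whiskering is applied to both legs.

The displayed diagram equals $gf^\dagger$, where $f^\dagger$ is $f$ read backwards. We have $(ff')^\dagger=f'^\dagger f^\dagger$, and $f^\dagger=f^{-1}$ for invertible $f$.

We quote four facts.

**(F1) Additivity.** Disjoint union of groupoids is the direct sum of objects of $\mathcal S$. Disjoint union of apexes is the direct sum of 1-cells.

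**(F2) Ambidexterity.** In $\mathcal S$ there is an adjunction $i_!\dashv i^*$ with counit $\varepsilon_i$, and an adjunction $i^*\dashv i_!$ with unit $\varepsilon_i^\dagger$. So the generators of $\mathcal I$ are $\varepsilon_i\varepsilon_i^\dagger-[P:Q]\,\mathrm{id}$.

**(F3) Universal property.** Precomposition with $\mathrm{mot}$ is a biequivalence $\mathsf{PsFun}_k(\mathcal S,\mathsf{ADD})\simeq\mathsf{Mack}$. The extension $\widehat{\mathcal M}$ of $\mathcal M$ takes the adjunctions in (F2) to the rectified adjunctions of $\mathcal M$.

**(F4) Block-completion.** For a $k$-linear bicategory $\mathcal B$, restriction is a biequivalence $\mathsf{PsFun}_k(\mathcal B^\flat,\mathsf{ADD}^{\rm ic})\simeq\mathsf{PsFun}_k(\mathcal B,\mathsf{ADD}^{\rm ic})$.

## 3. Proof of the theorem

The representation categories $\mathrm{Rep}(G)=\mathrm{Fun}(G,k\text{-Mod})$ form a Mackey 2-functor [BD20, §4.1]. This is the classical Mackey formula, together with the agreement of induction and coinduction. By (F3), it extends to a $k$-linear pseudofunctor
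$$L\colon\mathcal S\to\mathsf{ADD}.$$
Fix any such extension and identify $L\circ\mathrm{mot}$ with $\mathrm{Rep}$. Thus $L(G)=\mathrm{Rep}(G)$, the functor $L(u^*)$ is restriction along $u$, and $L(\alpha^*)$ is the action of $\alpha$.

### Step 1. Two restrictions

Let $a,b\colon P\to H$ be homomorphisms of finite groups. Let $P$ act on the set $H$ by
$$p\cdot h=b(p)\,h\,a(p)^{-1},$$
and write $P_h$ for the stabilizer of $h$.

By Yoneda's lemma, a natural endomorphism of the forgetful functor on $\mathrm{Rep}(H)$ is multiplication by a unique $z\in kH$. It intertwines the actions of $P$ through $a$ and $b$ exactly when $z\,a(p)=b(p)\,z$ for all $p$. Therefore
$$\mathrm{Nat}\big(L(a^*),L(b^*)\big)=(kH)^P.\tag{4}$$
Over any ring $k$, this module is free on the orbit sums.

Let $h\in H$ and $Q\le P_h$, and let $j\colon Q\hookrightarrow P$ be the inclusion. Then $h$ is a natural isomorphism $aj\Rightarrow bj$, so we can define
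$$t(Q,h)=\Big(a^*\overset{[j,1,1]}{\Longleftarrow}(aj,j)\overset{[j,h,1]}{\Longrightarrow}b^*\Big)\in\mathrm{Hom}_{\mathcal S}(a^*,b^*).$$

**Lemma.**

1. *The elements $t(Q,h)$ span $\mathrm{Hom}_{\mathcal S}(a^*,b^*)$.*
2. *$t(Q,h)=t(pQp^{-1},\,p\cdot h)$ for all $p\in P$.*
3. *$t(Q,h)\equiv[P_h:Q]\;t(P_h,h)$ modulo $\mathcal I$.*
4. *Under (4), $L\,t(Q,h)=\sum_{pQ\in P/Q}p\cdot h$.*

*Proof.* **1.** By (D), it suffices to consider a diagram $a^*\Leftarrow(w,j)\Rightarrow b^*$ in which $j\colon Q\hookrightarrow P$ is a subgroup inclusion. In either leg $[f,\alpha,\beta]$, the entry $\beta$ is an isomorphism $j\Rightarrow f$. Applying (1) with $\varphi=\beta^{-1}$ puts the legs in the form $[j,x,1]$ and $[j,y,1]$, with $x\colon w\Rightarrow aj$ and $y\colon w\Rightarrow bj$. The isomorphism $[\mathrm{id},x,1]\colon(w,j)\Rightarrow(aj,j)$ identifies the diagram with $t(Q,yx^{-1})$.

**2.** Let $j'\colon pQp^{-1}\hookrightarrow P$ be the inclusion, and let $c\colon Q\to pQp^{-1}$ be conjugation by $p$. Then $p$ is a natural isomorphism $j\Rightarrow j'c$, and $[c,a(p),p]$ is an isomorphism $(aj,j)\Rightarrow(aj',j')$. By (2) and (1),
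$$[j',\,p\cdot h,\,1]\circ[c,a(p),p]=[j'c,\,b(p)h,\,p]=[j,h,1].$$
So this isomorphism matches the right legs of the two diagrams. The same equation with $b=a$ and $h=1$ matches the left legs.

**3.** Write the inclusions as $Q\xrightarrow{m}P_h\xrightarrow{n}P$, and let $f,g$ be the legs of $t(P_h,h)=gf^\dagger$. The legs of $t(Q,h)$ are $f\pi$ and $g\pi$, where
$$\pi=[m,1,1]\colon(anm,nm)\Rightarrow(an,n).$$
By (3), $\pi$ is the whiskered counit $n_!\,\varepsilon_m\,(an)^*$. Hence $\pi\pi^\dagger\equiv[P_h:Q]\,\mathrm{id}$ modulo $\mathcal I$, and
$$t(Q,h)=g\,\pi\pi^\dagger f^\dagger\equiv[P_h:Q]\,gf^\dagger.$$

**4.** Let $e\colon1\to P$ be the inclusion of the trivial group. Since $L(e^*)$ is the forgetful functor, we can read off the required element of $kH$ from the whiskered 2-cell $e^*t(Q,h)$.

The apex of $e^*\circ(aj,j)$ is $(j/e)$. Its objects are the elements of $P$, and an arrow $p\to p'$ is an element $q\in Q$ with $p=p'q$. So it is equivalent to a discrete set of representatives $p$ for $P/Q$.

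Likewise, $e^*a^*$ and $e^*b^*$ have the contractible apex $(\mathrm{id}_P/e)$. Its object $1$ gives their canonical identifications with $(ae)^*$ and $(be)^*$.

Both legs of $e^*t(Q,h)$ send the representative $p$ to the object $p$ of $(\mathrm{id}_P/e)$. The unique arrow from that object to $1$ is the element $p$. By (1), the legs on this summand are therefore $a(p)^*$ and $(b(p)h)^*$. Here elements of $H$ are viewed as automorphisms of the functor $ae=be\colon1\to H$. Thus
$$e^*t(Q,h)=\sum_{pQ\in P/Q}\big(b(p)\,h\,a(p)^{-1}\big)^*.$$
Applying $L$ gives the formula. ∎

Take $H=P$ and $a=b=\mathrm{id}$. Then $t(Q,1)=\varepsilon_j\varepsilon_j^\dagger$, and part 4 says that $L$ sends it to $[P:Q]$. So $L$ kills $\mathcal I$ and induces
$$\bar L\colon\mathcal S/\mathcal I\to\mathsf{ADD}.$$

Return to arbitrary $a$ and $b$. By parts 1–3, the module $\mathrm{Hom}_{\mathcal S/\mathcal I}(a^*,b^*)$ is spanned by the elements $t(P_h,h)$, with one $h$ from each orbit. By part 4, their images are the orbit sums, which form a basis of (4). A linear map that takes a spanning family to a basis is bijective. Hence
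$$\bar L\colon\mathrm{Hom}_{\mathcal S/\mathcal I}(a^*,b^*)\xrightarrow{\ \sim\ }\mathrm{Nat}\big(L(a^*),L(b^*)\big).\tag{5}$$

### Step 2. All 2-cells

We show that $\bar L$ is bijective on $\mathrm{Hom}(X,Y)$ for all 1-cells $X,Y\colon H\to G$ of $\mathcal S/\mathcal I$.

A $k$-linear pseudofunctor preserves direct sums of objects and of 1-cells. By (F1) and (D), we may therefore assume that $H$ and $G$ are groups and that $X=i_!u^*$, with $i\colon P\hookrightarrow G$ and $u\colon P\to H$.

Apply (D) to the 1-cell $i^*Y\colon H\to P$. This gives $i^*Y\cong\bigoplus_r(j_r)_!v_r^*$, with $j_r\colon Q_r\hookrightarrow P$ and $v_r\colon Q_r\to H$. The adjunctions $i_!\dashv i^*$ and $j_r^*\dashv(j_r)_!$ of (F2) descend to $\mathcal S/\mathcal I$, where they give
$$\mathrm{Hom}(i_!u^*,Y)\cong\mathrm{Hom}(u^*,i^*Y)\cong\bigoplus_r\mathrm{Hom}\big(u^*,(j_r)_!v_r^*\big)\cong\bigoplus_r\mathrm{Hom}\big((uj_r)^*,v_r^*\big).$$
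A pseudofunctor takes adjunctions to adjunctions and commutes with the resulting bijections. By (5), $\bar L$ is bijective on the last term, so it is bijective on the first.

### Step 3. The 1-cells

Let $T\colon\mathsf{Perm}\to\mathsf{ADD}$ send $G$ to $\mathrm{Rep}(G)$ and a $(G,H)$-bimodule $M$ to $M\otimes_{kH}-$. Natural transformations between tensor functors are exactly bimodule maps, as one sees by evaluating on representable modules. So $T$ is fully faithful on each Hom category.

We claim that $L$ and $T$ have the same essential image on 1-cells $H\to G$. By additivity, we may again assume that $H$ and $G$ are groups.

Let $i\colon P\hookrightarrow G$ and $u\colon P\to H$. The functor $L(i_!)$ is left adjoint to restriction, so it is induction. Hence
$$L(i_!u^*)\cong k[G\times_PH]\otimes_{kH}-,$$
where $G\times_PH$ is the quotient of $G\times H$ by $(gp,h)\sim(g,u(p)h)$. This biset is right-free, because $P$ acts freely on $G$.

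Conversely, let $U$ be a transitive right-free $(G,H)$-biset, and pick $x\in U$. Put $P=\{g\in G: gx\in xH\}$. By freeness, the equation $px=x\,u(p)$ defines a homomorphism $u\colon P\to H$. The biset map
$$G\times_PH\to U,\qquad[g,h]\mapsto gxh,$$
is surjective by transitivity. If $gxh=g'xh'$, then $p=g'^{-1}g$ lies in $P$ and $h'=u(p)h$, so $[g,h]=[g',h']$. The map is therefore an isomorphism. Taking direct sums and using (D) proves the claim.

### Step 4. Conclusion

**Proof of (a).** For each 1-cell $X$ of $\mathcal S$, use Step 3 to choose a bimodule $\mathcal P(X)$ and an isomorphism $T\mathcal P(X)\cong L(X)$. For $X=u^*$, choose $\mathrm{mot}^{\rm coh}(u)$ with its canonical isomorphism.

Since $T$ is fully faithful on Hom categories, the values of $L$ on 2-cells and its structure isomorphisms lift uniquely, and the lifts satisfy the same equations. This makes $\mathcal P\colon\mathcal S\to\mathsf{Perm}$ a $k$-linear pseudofunctor extending $\mathrm{mot}^{\rm coh}$.

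By Steps 1 and 2, $\mathcal P$ is full on 2-cells with kernel $\mathcal I$. By Step 3, it is essentially surjective on 1-cells. For any other extension $\mathcal P'$, the same argument applies with $L=T\mathcal P'$.

**Proof of (b).** The quotient $\mathcal S\to\mathcal S/\mathcal I$ is the identity on objects and 1-cells, and is surjective on 2-cells. It therefore identifies $\mathsf{PsFun}_k(\mathcal S/\mathcal I,\mathsf{ADD})$ with the full sub-2-category of $\mathsf{PsFun}_k(\mathcal S,\mathsf{ADD})$ on the pseudofunctors that kill the generators of $\mathcal I$. This condition is invariant under equivalence of pseudofunctors.

By (F3), $\widehat{\mathcal M}$ kills these generators exactly when $\mathcal M$ is cohomological. Combining this with (a) gives
$$\mathsf{PsFun}_k(\mathsf{Perm},\mathsf{ADD})\simeq\mathsf{PsFun}_k(\mathcal S/\mathcal I,\mathsf{ADD})\simeq\mathsf{CohMack}.$$
The composite is precomposition with $\mathcal P\circ\mathrm{mot}\cong\mathrm{mot}^{\rm coh}$. Restricting to idempotent-complete values and applying (F4) gives the second biequivalence. ∎

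## 4. Two remarks

**The biset formulation.** In [BD24, Theorem 6.13], part (a) is stated after replacing $\mathcal S$ by a biequivalent model made of bisets. Under that change of model, the sum-over-fibres pseudofunctor is an extension of $\mathrm{mot}^{\rm coh}$, so (a) applies to it. The change of model is a separate result [BD24, Theorem 1.4], which we neither use nor reprove.

**Blocks.** For $P=H=G$ and $a=b=\mathrm{id}$, the action in Step 1 is conjugation. The elements $t(Q,h)$ are then the standard generators of the crossed Burnside algebra, and (4) is the centre of $kG$. So Step 1 also yields the surjection onto $Z(kG)$ of [BD24, Theorem 7.5], together with its formula $t(Q,h)\mapsto\sum_{gQ\in G/Q}ghg^{-1}$.
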